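\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}{Construction}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Multicolor Ramsey numbers of loose cycles and Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{$c$-color Ramsey number} of an $r$-graph $F$ is the least $N$ such that every $c$-coloring of the complete $r$-graph on $N$ vertices contains a monochromatic copy of $F$. We show that for the loose cycle with $\ell$ edges this number is $\left(r+\frac{c-3}{2}+o(1)\right)\ell$ whenever $r\ge3$ and $c\le\max\{r+1,2^{\gamma r}\}$, where $\gamma>0$ is an absolute constant. For every larger $c$, the same formula is correct up to a relative error which is exponentially small in $r$, and we prove that the error cannot always be removed. We also show that the $r$-color Ramsey number of the $r$-uniform Berge cycle of length $\ell$ is $\left(\frac{2r-1}{2r-2}+o(1)\right)\ell$ for all $r\ge3$, which was known for $r=3$.
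\end{abstract}

\section{Introduction}

An \textit{$r$-graph} is a hypergraph all of whose edges have $r$ vertices, and $K_N^r$ is the complete $r$-graph on $N$ vertices. For an $r$-graph $F$, let $R_c(F)$ be the least $N$ such that every coloring of the edges of $K_N^r$ with $c$ colors contains a monochromatic copy of $F$. When $F$ is a family, a copy of any member is accepted. This paper concerns $R_c(F)$ for two kinds of long cycle.

\begin{defn}
A \textit{Berge cycle} of length $\ell$ consists of distinct \textit{core} vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_{i-1},v_i\in e_i$ for all $i$, where $v_0=v_\ell$. The family of $r$-uniform Berge cycles of length $\ell$ is denoted $\mathcal B_\ell^r$.
\end{defn}

\begin{defn}
The \textit{loose cycle} $C_\ell^r$ is the member of $\mathcal B_\ell^r$ with $(r-1)\ell$ vertices. That is, its consecutive edges share one vertex, and all other pairs of edges are disjoint.
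\end{defn}

Throughout, $r$ and $c$ are fixed and $o(1)$ refers to $\ell\to\infty$. For loose cycles and two colors, the asymptotics were found by Haxell, \L uczak, Peng, R\"odl, Ruci\'nski, Simonovits, and Skokan~\cite{HLP} for $r=3$, and then in general.

\begin{thm}[Gy\'arf\'as-S\'ark\"ozy-Szemer\'edi~\cite{GSS}]
For every $r\ge3$, we have $R_2(C_\ell^r)=\left(r-\frac12+o(1)\right)\ell$.
\end{thm}

Omidi and Shahsiah~\cite{OS} later obtained the exact value for $r=3$. Much less is known for a general number of colors. For the loose path with $\ell$ edges, Dudek and Ruci\'nski~\cite{DR} proved the upper bound $(r-1)c\ell$. This differs from the standard lower bound, given below, by a factor of order $\min\{r,c\}$. By contrast, the multicolor Ramsey numbers of matchings are known exactly, by the topological theorem of Alon, Frankl, and Lov\'asz~\cite{AFL}; see~\cite{KM,LTWY} for recent work on matchings and tilings. A cycle is harder to find because it must lie in a single monochromatic component.

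For Berge cycles, Gy\'arf\'as, Lehel, S\'ark\"ozy, and Schelp~\cite{GLSS} conjectured that $R_{r-1}(\mathcal B_\ell^r)=\ell$ for large $\ell$, and Omidi~\cite{Omidi} proved this. With one more color, a construction from~\cite{GLSS} gives $R_r(\mathcal B_\ell^r)\ge\left(\frac{2r-1}{2r-2}-o(1)\right)\ell$. To our knowledge, a matching upper bound for hypergraphs has been proved only in the following case.

\begin{thm}[Gy\'arf\'as-S\'ark\"ozy~\cite{GS}]
We have $R_3(\mathcal B_\ell^3)=\left(\frac54+o(1)\right)\ell$.
\end{thm}

The standard lower bound for loose cycles comes from the coloring which is extremal for matchings.

\begin{const}\label{standard}
Let $s=\lceil\ell/2\rceil-1$. Take disjoint sets $V_1,\dots,V_{c-1}$ of size $s$ and $V_c$ of size $(r-1)\ell-1$. Give each $r$-set the least color $i$ for which it meets $V_i$.
\end{const}

A vertex lies in at most two edges of $C_\ell^r$, so no set of $s$ vertices meets all of its edges. Also, $V_c$ is too small to contain $C_\ell^r$. Hence $R_c(C_\ell^r)\ge\left(r+\frac{c-3}{2}-o(1)\right)\ell$. Our main theorem shows that this is the correct value for up to exponentially many colors.

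\begin{restatable}{thm}{mainthm}\label{main}
There is an absolute constant $\gamma>0$ such that, whenever $r\ge3$ and $2\le c\le\max\{r+1,2^{\gamma r}\}$,
\[R_c(C_\ell^r)=\left(r+\frac{c-3}{2}+o(1)\right)\ell.\]
\end{restatable}

For instance, $R_4(C_\ell^r)=\left(r+\frac12+o(1)\right)\ell$ for every $r\ge3$. Outside the range of Theorem~\ref{main}, Construction~\ref{standard} remains nearly optimal.

\begin{restatable}{thm}{allthm}\label{allc}
There is an absolute constant $C$ such that, with $\gamma$ as in Theorem~\ref{main}, for all $r\ge3$ and $c\ge2$,
\[R_c(C_\ell^r)\le\left(1+C2^{-\gamma r/5}+o(1)\right)\left(r+\frac{c-3}{2}\right)\ell.\]
\end{restatable}

However, some bound on $c$ is necessary in Theorem~\ref{main}, in every uniformity.

\begin{restatable}{thm}{failthm}\label{fail}
For every $r\ge3$ there is an integer $m_r$ such that, for all $c\ge2$ and $\ell\ge3$,
\[R_c(C_\ell^r)>\left(c+\lfloor c/m_r\rfloor\right)\left(\lceil\ell/2\rceil-1\right).\]
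In particular, the formula of Theorem~\ref{main} is false when $c\ge(2r-2)m_r$.
\end{restatable}

These three theorems also hold for the loose path with $\ell$ edges, since it is contained in $C_{\ell+1}^r$ and our constructions avoid it. The same method settles the $r$-color problem for Berge cycles asymptotically.

\begin{restatable}{thm}{bergethm}\label{berge}
For every $r\ge3$, we have $R_r(\mathcal B_\ell^r)=\left(\frac{2r-1}{2r-2}+o(1)\right)\ell$.
\end{restatable}

Our reduction to tilings parallels the way in which Halfpap and Magnan~\cite{HM} find Hamiltonian cycles under a positive co-degree condition. They obtain a Berge cycle by lifting a cycle from the shadow, and they obtain long loose paths from a tiling of a cluster hypergraph by pairs of edges which share two vertices. We carry out similar steps inside each monochromatic component. These devices have earlier roots, in \L uczak's connected matching method~\cite{Luczak} and in~\cite{GLSS,GS,GSS,HLP}.

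The new difficulty is to choose the component. In place of the local switching arguments of~\cite{HM}, we use a fixed point theorem to combine the obstructions to large tilings in all components. This produces a single vector with at most $c$ non-zero entries. We then round this vector to an edge which cannot have any color.

Subsection~\ref{defs} fixes our notation. Section~\ref{template section} contains the reduction to tilings and the fixed point argument. We prove Theorem~\ref{berge} in Section~\ref{berge section}, and Theorems~\ref{main}, \ref{allc}, and~\ref{fail} in Section~\ref{loose section}. Section~\ref{conclusion} lists some remaining questions.

\subsection{Definitions and Notation}\label{defs}

The \textit{$2$-shadow} of an $r$-graph is the graph formed by the pairs which lie in an edge. A \textit{component} of an $r$-graph is the vertex set of a component of its $2$-shadow, other than an isolated vertex.

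Let $V$ be a finite set. For $x,w\in\mathbb R_{\ge0}^V$ and $A\subseteq V$, we write $x(A)=\sum_{v\in A}x_v$, $|x|=x(V)$, and $w\cdot x=\sum_vw(v)x_v$. The indicator vector of $A$ is $1_A$. Inequalities, minima, and floors of vectors are taken entrywise. For a real number $a$, we write $\{a\}$ for its fractional part and $a^+=\max\{a,0\}$.

A \textit{multiset} is a vector $e\in\mathbb Z_{\ge0}^V$, and it is an \textit{$r$-multiset} if $|e|=r$. Given $w$, list the weights of the elements of $e$, with multiplicity, as $a_1\ge a_2\ge\cdots$. We define
\[L_w(e)=\frac{a_1+a_2}{2}+a_3+a_4+\cdots,\]
where missing terms are zero. When $|e|=r$, we also define
\[B_w(e)=\frac{a_{r-1}+a_r}{2}.\]
Both quantities are non-decreasing in $w$, and $L_w(e)$ is non-decreasing in $e$.

\section{Tilings and templates}\label{template section}

We first show that a coloring with no long monochromatic cycle gives rise to the following finite object.

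\begin{defn}
Fix $r\ge3$ and $c\ge2$. A \textit{loose template of size $\sigma$} consists of a finite set $V$, a family of pairwise disjoint subsets of $V$ (called \textit{components}) for each of the $c$ colors, and a vector $w_K\in\mathbb R_{\ge0}^V$ for each component $K$, such that:
\begin{enumerate}[(T1)]
\item for every $r$-multiset $e$, some component $K$ satisfies $\supp e\subseteq K$ and $L_{w_K}(e)\ge1$;
\item some $x^0\in\mathbb R_{\ge0}^V$ with $|x^0|=\sigma$ satisfies $w_K\cdot x^0<1$ for every component $K$.
\end{enumerate}
A \textit{Berge template} is defined in the same way, with $B$ in place of $L$. Components of different colors are regarded as distinct, even if they are equal as sets.
\end{defn}

\begin{lemma}\label{reduction}
Let $\sigma\ge1$. If there is no loose template of size $\sigma$, then $R_c(C_\ell^r)\le(\sigma+o(1))\ell$. If there is no Berge template of size $\sigma$, then $R_c(\mathcal B_\ell^r)\le(\sigma+o(1))\ell$.
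\end{lemma}

\subsection{Regularity and embedding lemmas}

Let $U_1,\dots,U_h$ be disjoint vertex sets in an $h$-graph. We call $\{U_1,\dots,U_h\}$ \textit{$(\varepsilon,\alpha)$-dense} if, for all $U_i'\subseteq U_i$ with $|U_i'|\ge\varepsilon|U_i|$, at least $\alpha\prod_i|U_i'|$ edges have one vertex in each $U_i'$. The next statement is the multicolor form of the weak regularity lemma (see~\cite{Chung}), in which each regular tuple is assigned its most frequent color.

\begin{lemma}[Weak hypergraph regularity]\label{weakreg}
For all $r,c,t_0$ and $0<\varepsilon<\frac1{2c}$, there are $t_1,N_0$ with the following property. In every $c$-coloring of $K_N^r$ with $N\ge N_0$, there are $t$ disjoint vertex sets of equal size, called clusters, where $t_0\le t\le t_1$, which cover all but at most $\varepsilon N$ vertices. Moreover, all but at most $\varepsilon t^r$ of the $r$-sets of clusters are $(\varepsilon,\frac1{2c})$-dense in some color.
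\end{lemma}

We also need a routine embedding lemma. For $h=2$, it produces an ordinary cycle.

\begin{lemma}\label{embed}
Given $h\ge2$ and $\alpha,\eta>0$, let $\varepsilon$ be sufficiently small and $m$ sufficiently large. Let $H$ be an $h$-graph with disjoint clusters of size $m$. Consider a sequence
\[U_0,f_1,U_1,\dots,f_\ell,U_\ell=U_0\qquad(\ell\ge4),\]
where each $f_j$ is an $(\varepsilon,\alpha)$-dense set of $h$ clusters which contains the distinct clusters $U_{j-1},U_j$. Suppose that every cluster belongs to $f_j\setminus\{U_{j-1}\}$ for at most $(1-\eta)m$ indices $j$. Then $H$ contains $C_\ell^h$.
\end{lemma}

\begin{proof}
Set aside disjoint sets $Q_1,Q_2$, each containing $\lfloor\eta m/3\rfloor$ vertices of every cluster. Let $Q_0$ be the current set of unused vertices outside $Q_1\cup Q_2$. It will always contain at least $\eta m/3$ vertices of every cluster.

Let $Q$ be one of these three sets, let $f$ be some $f_j$, and let $U\in f$. Call $v\in U$ \textit{$(f,Q)$-typical} if it forms an edge with at least an $\alpha$-fraction of the tuples in $\prod_{U'\in f\setminus\{U\}}(U'\cap Q)$. By density, fewer than $\varepsilon m$ vertices of $U$ are atypical. If $v$ is typical and $U'\in f\setminus\{U\}$, then at least $\alpha\eta m/7>\varepsilon m$ vertices of $U'$ lie in such an edge with $v$, even after any $h$ vertices are removed from $Q$.

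Choose $v_0\in U_0\cap Q_0$ which is both $(f_1,Q_0)$-typical and $(f_\ell,Q_2)$-typical. For $j=1,\dots,\ell-3$, choose an edge across $f_j$ which contains $v_{j-1}$ and has its other vertices in $Q_0$. We can require its vertex $v_j\in U_j$ to be $(f_{j+1},Q_0)$-typical, with $Q_0$ as it stood before this step. When $j=\ell-3$, we instead require $v_j$ to be $(f_{\ell-2},Q_1)$-typical.

Now more than $\varepsilon m$ vertices of $U_{\ell-2}$ are joined to $v_{\ell-3}$ by an edge across $f_{\ell-2}$ whose other vertices lie in $Q_1$. Likewise, more than $\varepsilon m$ vertices of $U_{\ell-1}$ are joined to $v_0$ through $Q_2$. Since $f_{\ell-1}$ is dense, some edge contains one vertex of each kind and has its remaining vertices in $Q_0$. These three edges close the cycle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{reduction}]
We treat both cases together, writing $\Lambda$ for $L$ or $B$. Fix $0<\eta<\frac1{10}$, and let $J=\lceil c/\eta\rceil$. Choose $\frac12=\delta_0>\delta_1>\dots>\delta_J>\varepsilon>1/t_0$, each sufficiently small in terms of $r,c,\sigma,\eta$ and its predecessors. Let $\ell$ be large, and let $N=\lceil(1+10\eta)\sigma\ell\rceil$. Given a $c$-coloring of $K_N^r$ without the required cycle, we construct a template of size $\sigma$. Since $\eta$ is arbitrary, this proves the lemma.

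Apply Lemma~\ref{weakreg} to obtain $t$ clusters of size $m$. Give each dense $r$-set of clusters one color in which it is dense. Let $K$ be a component of color $i$ in the resulting cluster hypergraph. A \textit{step} in $K$ is an edge $f\subseteq K$ of color $i$ together with two of its clusters, called its \textit{ends}. A step places load $\frac12$ on each end. On each other cluster of $f$, it places load $1$ in the loose case and load $0$ in the Berge case. Let $\tau_K$ be the maximum total weight of a non-negative combination of steps in $K$ which places load at most $1$ on every cluster.

\begin{claim}
We have $\tau_K<(1+\eta)\ell/m$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise, we can give the steps $s$ weights $y_s$, with sum $\ell$, so that all loads are at most $m/(1+\eta)$. The $2$-shadow of color $i$ on $K$ is connected and contains a triangle. It therefore has a closed walk through all clusters of $K$ whose length $\ell_0$ is bounded in terms of $t$ and has the same parity as $\ell$. Regard this walk as a sequence of steps.

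Insert $(\ell-\ell_0)/2$ \textit{tiles} into the walk, where a tile traverses a step from one end to the other and back again. We can do this using at most $\lceil y_s/2\rceil$ tiles for each step $s$. The result is a closed walk of length $\ell$, whose load on every cluster is at most $m/(1+\eta)+O(1)\le(1-\eta/2)m$. In the loose case, Lemma~\ref{embed} gives a monochromatic $C_\ell^r$, a contradiction.

In the Berge case, let $G$ be the graph of vertex pairs which lie in at least $r$ edges of color $i$. Take subsets $X,Y$, of size at least $\varepsilon m$, of the two ends of a step. At least $|X||Y|m^{r-2}/(2c)$ edges of color $i$ across the step meet both $X$ and $Y$. Pairs outside $G$ account for at most $r|X||Y|$ of them. Thus the ends form an $(\varepsilon,\frac1{4c})$-dense pair in $G$, and Lemma~\ref{embed} with $h=2$ gives a cycle of length $\ell$ in $G$. Each pair of this cycle lies in at least $r$ edges of color $i$, and each edge contains at most $r$ such pairs. By Hall's theorem, the cycle lifts to a monochromatic Berge cycle, again a contradiction.
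\end{proof}

By linear programming duality, there are weights $w_K\ge0$ on the clusters of $K$, with sum $\tau_K$, such that $\Lambda_{w_K}(f)\ge1$ for every edge $f\subseteq K$ of color $i$. These inequalities remain true if weights above $2$ are reduced to $2$. Do so, and then round each weight up to a multiple of $\eta/(3\sigma)$. Since $tm\le N\le3\sigma\ell$, we still have
\begin{equation}\label{dual}
\sum_{U\in K}w_K(U)<(1+2\eta)\ell/m.
\end{equation}

The sizes of all components sum to at most $ct$. Hence, for some $j<J$, the components with size in $(\delta_{j+1}t,\delta_jt]$ cover at most $\eta t$ clusters. Discard these clusters, and call a component \textit{large} if its size exceeds $\delta_jt$. The \textit{type} of a remaining cluster records, for each color, the large component containing it and its weight in that component, or else that there is no such component. The number of types is at most some $T=T(c,\sigma,\eta,\delta_j)$. Let $V$ be the set of types which have at least $\eta t/T$ clusters. At least $(1-2\eta)t$ clusters have their type in $V$.

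Each large component $K$ now defines a subset of $V$ and a weight vector on that subset, which we extend by zero. An $r$-multiset $e$ on $V$ is the multiset of types of at least $(\eta t/2T)^r/r!$ sets of $r$ clusters. At most $\varepsilon t^r$ of these sets are uncolored, and at most $c\delta_{j+1}t^r$ lie in a component of size at most $\delta_{j+1}t$. By our choice of constants, one of them is an edge whose component, in its own color, is large. This proves (T1).

Finally, let $x^0_v$ be the number of clusters of type $v$, multiplied by $m/((1+2\eta)\ell)$. Then $w_K\cdot x^0<1$ by~\eqref{dual}, and
\[|x^0|\ge\frac{(1-2\eta)(1-\varepsilon)N}{(1+2\eta)\ell}\ge\sigma.\]
Scaling $x^0$ down gives (T2).
\end{proof}

\subsection{A fixed point lemma}

A sufficiently small increase of the weights preserves (T1) and (T2). From now on, we therefore assume that all the numbers $w_K(v)$ in a template are positive and algebraically independent over $\mathbb Q$. In particular, they are distinct.

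Call $\theta>\frac12$ \textit{admissible} for a template if, for every probability vector $\nu$ on $V$, some component has $\nu(K)\ge\theta$.

\begin{lemma}\label{admissible}
Every $\theta>\frac12$ with $c\theta^{r-1}<1$ is admissible. If $c\le2^{r-1}$, then every $\theta>\frac12$ which is sufficiently close to $\frac12$ is admissible.
\end{lemma}

\begin{proof}
Sample $r$ elements independently from $\nu$. By (T1) and the union bound,
\[1\le\sum_K\nu(K)^r\le c\max_K\nu(K)^{r-1}.\]
This gives the first statement. Suppose that $c\le2^{r-1}$ and $\max_K\nu(K)\le\frac12$. Then both inequalities are equalities. Equality in the second means that each $v\in\supp\nu$ lies in a component of every color. The sample $(v,\dots,v)$ is then counted $c\ge2$ times, so the first inequality is strict, a contradiction. Hence $\max_K\nu(K)>\frac12$ for every $\nu$, and the second statement follows by compactness.
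\end{proof}

Let $X=\{x\in\mathbb R_{\ge0}^V:|x|=\sigma\}$ and $\Omega=X\times[0,1]^V$. The next lemma replaces $x^0$ by a vector with small support, while keeping the inequalities in (T2) for the components which carry most of a chosen measure. The auxiliary vector $z$ is needed only for loose cycles.

\begin{lemma}\label{fixed}
Consider a template of size $\sigma$, of either kind, and an admissible $\theta$. Let $\nu=\nu_{x,z}$ be a probability vector on $V$ which depends continuously on $(x,z)\in\Omega$. For each $v\in V$, let $O_v\subseteq F_v\subseteq\Omega$, with $O_v$ open in $\Omega$ and $F_v$ closed. Then there is $(x,z)\in\Omega$ such that:
\begin{enumerate}[(i)]
\item $|\supp x|\le c$;
\item $w_K\cdot x<1$ for every component $K$ with $\nu_{x,z}(K)>\theta$;
\item $z_v=1$ if $(x,z)\in O_v$, and $z_v=0$ if $(x,z)\notin F_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Y(x,z)$ be the set of components $K$ such that $\nu(K)\ge\theta$ and
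\[w_K\cdot x\ge w_{K'}\cdot x\quad\text{for every $K'$ with $\nu(K')>\theta$}.\]
This set is non-empty because $\theta$ is admissible. It contains at most one component of each color because $\theta>\frac12$. For a fixed $K$, the set of $(x,z)$ with $K\in\mathcal Y(x,z)$ is closed.

Let $Y$ be the simplex of probability vectors on the set of all components. Map $(x,z,y)\in\Omega\times Y$ to the set of all $(x',z',y')\in\Omega\times Y$ such that
\begin{itemize}
\item $x'$ minimizes $\sum_Ky_Kw_K\cdot x'$ over $X$;
\item $z'_v=1$ if $(x,z)\in O_v$, and $z'_v=0$ if $(x,z)\notin F_v$;
\item $y'$ is supported on $\mathcal Y(x,z)$.
\end{itemize}
This map is defined on a compact convex set, has non-empty convex values, and has a closed graph. By Kakutani's theorem~\cite{Kakutani}, some $(x,z,y)$ belongs to its own image. This point satisfies (iii). If $\nu(K')>\theta$, then
\[w_{K'}\cdot x\le\sum_Ky_Kw_K\cdot x\le\sum_Ky_Kw_K\cdot x^0<1,\]
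which is (ii).

Let $j=|\supp y|\le c$. By the minimality of $x$, the vector $\sum_Ky_Kw_K$ is constant on $\supp x$. Suppose that $\supp x$ contains $j+1$ elements. On these elements, the $j$ vectors $w_K$ with $y_K>0$ and the all-ones vector are linearly dependent. But their determinant is a non-zero integer polynomial in the weights, contradicting algebraic independence. This proves (i).
\end{proof}

Once $(x,z)$ is chosen, we call a component \textit{giant} if $\nu_{x,z}(K)>\theta$.

\section{Berge cycles}\label{berge section}

We first recall the lower bound from~\cite{GLSS}. Let $a=\lfloor\frac{\ell-1}{2r-2}\rfloor$, and partition $\ell-1+a$ vertices into sets $V_1,\dots,V_{r-1}$ of size $a$ and a remainder $V_r$. Give an edge the least color $i<r$ for which it misses $V_i$, and give it color $r$ if there is no such $i$. Each color $i<r$ covers at most $\ell-1$ vertices. An edge of color $r$ has at most one vertex in $V_r$. So at least half of the core vertices of a Berge cycle of color $r$ lie outside $V_r$, and its length is at most $2(r-1)a<\ell$.

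\bergethm*

\begin{proof}
By Lemma~\ref{reduction}, it suffices to rule out a Berge template with $c=r$ and $\sigma=\frac{2r-1}{2r-2}\le\frac54$. By Lemma~\ref{admissible}, such a template has an admissible $\theta<\frac45$. Apply Lemma~\ref{fixed} with $\nu=x/\sigma$ and $O_v=F_v=\emptyset$. The vector $2x$ has at most $r$ non-zero entries, and their sum is $2+\frac1{r-1}$.

We claim that some multiset $e$ with $|e|\le r$ has $|\min(e,2x)|\ge2$. If $|\lfloor2x\rfloor|=2$, take $e=\lfloor2x\rfloor$. If $|\lfloor2x\rfloor|=0$, take $e=1_{\supp x}$. Otherwise $|\lfloor2x\rfloor|=1$, and the fractional parts of $2x$ sum to $\frac r{r-1}$. At most $r$ of them are non-zero, so those in some set $A$ with $|A|\le r-1$ sum to at least $1$. In this case, take $e=\lfloor2x\rfloor+1_A$.

Enlarge $e$ to an $r$-multiset, and choose $0\le y\le\min(e/2,x)$ with $|y|=1$. Let $K$ be the component given by (T1). Then $x(K)\ge1$, so $\nu(K)\ge\frac45$ and $K$ is giant. Since $y$ gives each element of $e$ mass at most $\frac12$,
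\[1\le B_{w_K}(e)\le w_K\cdot y\le w_K\cdot x<1,\]
a contradiction.
\end{proof}

\section{Loose cycles}\label{loose section}

Construction~\ref{standard} supplies the lower bound in our main theorem, which we now restate.

\mainthm*

Until Subsection~\ref{many subsection}, we set $\sigma=r+\frac{c-3}2$. Given $x$ from Lemma~\ref{fixed}, we seek an $r$-multiset $e$ with two properties: $L_{w_K}(e)\le w_K\cdot x$ for every giant $K$, and no other component contains $\supp e$. Such an $e$ contradicts (T1). Subsection~\ref{rounding subsection} provides the first property, and Subsection~\ref{main subsection} the second. Subsection~\ref{many subsection} treats larger numbers of colors.

\subsection{Rounding lemmas}\label{rounding subsection}

For $x\in X$, let $P=\{v:x_v>\frac12\}$. When $P$ is small, a single rounding works for all weights.

\begin{lemma}\label{few}
Suppose that $|x|=\sigma$, $|\supp x|\le c$, and $|P|\le9$. Then there is an $r$-multiset $e$ such that $\supp e\subseteq P$, $x(\supp e)\ge r-1$, and $L_w(e)\le w\cdot x$ for every $w\ge0$.
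\end{lemma}

\begin{proof}
It suffices to find an $r$-multiset $e$ on $P$ and a vector $d$ with
\[0\le d\le e/2,\qquad|d|\le1,\qquad e-d\le x.\]
Indeed, we then have $x(\supp e)\ge|e-d|\ge r-1$ and $L_w(e)\le w\cdot(e-d)\le w\cdot x$.

Let $k=|P|$ and $\rho=r-|\lfloor x\rfloor|$. We have $x(P)\ge\sigma-\frac{c-k}2=r+\frac{k-3}2$, so $k\ge1$. If $\rho\le0$, take any $r$-multiset $e\le\lfloor x\rfloor$ and $d=0$. If $\rho=1$, add any $v\in P$ to $\lfloor x\rfloor$. Let $d$ be supported on $v$, with $d_v=1$ if $x_v\ge1$ and $d_v=\frac12$ otherwise.

Now let $\rho\ge2$. Call $1-\{x_v\}$ the \textit{deficit} of $v$. The deficits on $P$ are positive and sum to at most $\frac{k+3}2-\rho$. Hence $2\rho\le k+2$, which implies $\rho\le k$. Let $R\subseteq P$ consist of the $\rho$ elements with the smallest deficits. These deficits sum to at most
\[\frac\rho k\left(\frac{k+3}2-\rho\right)\le\frac{(k+3)^2}{16k}\le1,\]
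since $1\le k\le9$. Each is at most $\frac12$, as otherwise the total on $P$ would exceed $\frac{k-\rho+1}2\ge\frac{k+3}2-\rho$. Take $e=\lfloor x\rfloor+1_R$, and let $d$ consist of the deficits on $R$.
\end{proof}

In general, we round at random and then delete some elements. For $0\le\varphi\le1$, set
\[q(\varphi)=\min\left\{\frac{19^\varphi-1}{18},\ 2\left(\varphi-\frac13\right)^+\right\}.\]
The function $q$ is continuous, vanishes on $[0,\frac13]$, and has $q(1)=1$. Moreover,
\begin{equation}\label{qbound}
q(\varphi)\ge\varphi-\tfrac13.
\end{equation}
To see this, note that $19^\varphi-18\varphi$ is minimized when $19^\varphi=18/\ln19$, where its value is $-4.95\ldots>-5$.

A \textit{random rounding} of $x$ is a multiset $\xi=\lfloor x\rfloor+\beta$, where the $\beta_v\in\{0,1\}$ are independent and $\Prob(\beta_v=1)\le q(\{x_v\})$. Note that $\xi_v=0$ whenever $x_v\le\frac13$. Given $w$, let $D_w$ be the least value of $|\xi|-|e|$ over multisets $e$ with $\lfloor x\rfloor\le e\le\xi$ and $L_w(e)\le w\cdot x$. This is well defined, since $e=\lfloor x\rfloor$ is allowed.

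An element with $x_v$ just below $\frac12$ and with very large weight must be deleted whenever it is chosen. The small parts in Construction~\ref{standard} behave in this way, so such elements need separate treatment. Fix $\delta=\frac1{20}$. We call $v$ \textit{critical} for $(w,x)$ if $x_v\le\frac12$ and
\begin{equation}\label{critical}
\min\left\{\tfrac12-x_v,\delta\right\}w(v)\ge\delta w(u)
\end{equation}
for every $u\ne v$ with $x_u>\frac13$. We call $v$ \textit{strongly critical} if $x_v<\frac12$ and~\eqref{critical} holds strictly for every $u\ne v$ with $x_u\ge\frac13$. The first condition is closed in $x$. The second is open and implies the first.

\begin{lemma}\label{one}
Let $w$ have distinct positive entries, and let $\xi$ be a random rounding of $x$.
\begin{enumerate}[(a)]
\item If $v$ is critical, $x_v\ge\frac13$, and $\Prob(\beta_v=1)=0$, then $\E D_w\le\frac25\left(\frac12-x_v\right)$.
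\item If $\Prob(\beta_v=1)=0$ for every strongly critical $v$, then $\E D_w\le\frac1{15}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_s=\{v:w(v)>s\}$. Define $g(0)=0$, $g(1)=\frac12$, and $g(j)=j-1$ for $j\ge2$. Then
\begin{equation}\label{layers}
L_w(e)=\int_0^\infty g(e(J_s))\,ds\qquad\text{and}\qquad w\cdot x=\int_0^\infty x(J_s)\,ds.
\end{equation}

\begin{claim}\label{walk}
For every $b>-1$, there is a random multiset $\lfloor x\rfloor\le e\le\xi$ such that $e(J_s)\le x(J_s)+1+b$ for all $s$, and $\E(|\xi|-|e|)\le19^{-b}/18$.
\end{claim}

\begin{proof}[Proof of Claim]
Order $V$ by decreasing weight, and let $M$ be the largest partial sum of the variables $\beta_v-\{x_v\}$. The definition of $q$ gives $\E\,19^{\beta_v-\{x_v\}}\le1$. By the maximal inequality for non-negative supermartingales, $\Prob(M>a)\le19^{-a}$ for all $a>0$.

Let $D=\lceil M-1-b\rceil^+$. Form $e$ by deleting the first $D$ elements of $\beta$, or all of them if there are fewer. The number of elements of $\beta$ remaining in $J_s$ is $(\beta(J_s)-D)^+$, which is at most $\sum_{v\in J_s}\{x_v\}+1+b$. Finally,
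\[\E D=\sum_{j\ge0}\Prob(M>1+b+j)\le\frac{19^{-b}}{18}.\qedhere\]
\end{proof}

We shall use the estimates $19^\delta/18<\frac1{15}$ and $19^{-a}\le\frac1{8a}$ for $a>0$. The second holds because the maximum of $a19^{-a}$ is $1/(\mathrm e\ln19)<\frac18$.

(a) Let $\varepsilon=\frac12-x_v$. Let $u$ be the heaviest element other than $v$ with $x_u>\frac13$; if there is none, then $\xi=0$ and we are done. By~\eqref{critical}, we have $\varepsilon>0$ and $w(v)/w(u)\ge\max\{1,\delta/\varepsilon\}$. Thus $b=x_vw(v)/w(u)$ satisfies
\[b\ge\frac13\qquad\text{and}\qquad b\ge\frac1{40\varepsilon}-\delta.\]
Since $\xi_v=0$, we may apply Claim~\ref{walk} on $V\setminus\{v\}$ with this $b$. For $s\ge w(u)$, we have $e(J_s)=0$. For $s<w(u)$, we have $g(e(J_s))\le x(J_s\setminus\{v\})+b$. This follows from the claim if $e(J_s)\ge2$, and from $x_u+b>\frac12$ otherwise. By~\eqref{layers},
\[L_w(e)\le\left(w\cdot x-x_vw(v)\right)+bw(u)=w\cdot x.\]
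Therefore $\E D_w\le\frac{19^\delta}{18}\cdot19^{-1/(40\varepsilon)}\le\frac1{15}\cdot5\varepsilon\le\frac25\varepsilon$.

(b) Let $v$ be the heaviest element with $x_v\ge\frac13$; again, if there is none, then $\xi=0$. Every $J_s$ which meets $\supp\xi$ contains $v$. If $x_v\ge\frac12$, then Claim~\ref{walk} with $b=0$ gives $g(e(J_s))\le x(J_s)$ for all $s$, so $\E D_w\le\frac1{18}$. If $v$ is strongly critical, then (a) gives $\E D_w\le\frac25\cdot\frac16=\frac1{15}$.

In the remaining case, $\varepsilon=\frac12-x_v>0$, and some $u\ne v$ with $x_u\ge\frac13$ satisfies $\min\{\varepsilon,\delta\}w(v)\le\delta w(u)$. As $w(u)<w(v)$, this means that $\varepsilon w(v)\le\delta w(u)$. Form $x'\ge0$ from $x$ by adding $\varepsilon$ to $x_v$ and subtracting $\delta$ from $x_u$. Then $w\cdot x'\le w\cdot x$ and $x'(J_s)\ge x(J_s)-\delta$. Also, $x'(J_s)\ge\frac12$ whenever $J_s$ meets $\supp\xi$. Claim~\ref{walk} with $b=-\delta$ now gives $g(e(J_s))\le x'(J_s)$ for all $s$. Hence $L_w(e)\le w\cdot x$, and $\E D_w\le19^\delta/18<\frac1{15}$.
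\end{proof}

We now combine Lemmas~\ref{fixed} and~\ref{one}. For $(x,z)\in\Omega$, define $p=p(x,z)$ and $S$ by
\[p_v=(1-z_v)\left(\lfloor x_v\rfloor+q(\{x_v\})\right),\qquad S=|p|.\]
These are continuous on $\Omega$, since $q(0)=0$ and $q(1)=1$.

\begin{lemma}\label{all}
Consider a loose template of size $\sigma=r+\frac{c-3}2$, an admissible $\theta$, and a continuous choice of $\nu_{x,z}$. There is $(x,z)\in\Omega$ satisfying Lemma~\ref{fixed}(i) and (ii), with $z_v=0$ for all $v\in P$, such that
\begin{equation}\label{Sbound}
S\ge r-\frac32+\frac{|P|}6.
\end{equation}
Moreover, there are a random rounding $\xi$ of $x$ with $\E\xi=p$, and a random multiset $\lfloor x\rfloor\le e\le\xi$, such that $L_{w_K}(e)<1$ for every giant $K$ and
\begin{equation}\label{ebound}
\E|e|\ge\frac{3S+2r-3}5.
\end{equation}
\end{lemma}

\begin{proof}
Let $O_v$ be the set of $(x,z)$ such that $v$ is strongly critical for $(w_K,x)$ for some $K$ with $\nu(K)>\theta$. Let $F_v$ be the set of $(x,z)$ such that $v$ is critical for $(w_K,x)$ for some $K$ with $\nu(K)\ge\theta$. Take $(x,z)$ from Lemma~\ref{fixed}. If $z_v>0$, then $(x,z)\in F_v$, and so $x_v\le\frac12$. Hence the random rounding with $\Prob(\beta_v=1)=(1-z_v)q(\{x_v\})$ has mean $p$.

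For $v\in\supp x$, let $\kappa_v=p_v-x_v+\frac12$. Then
\begin{equation}\label{account}
S-r+\frac32=\frac{c-|\supp x|}2+\sum_{v\in\supp x}\kappa_v.
\end{equation}
Let $Z=\{v:x_v>\frac13\text{ and }z_v>0\}$. By~\eqref{qbound}, we have $\kappa_v\ge\frac16$ for $v\notin Z$, while
\[\kappa_v\ge\frac{1-z_v}6+z_v\left(\frac12-x_v\right)\ge0\qquad\text{for }v\in Z.\]
Since $P\cap Z=\emptyset$, this proves~\eqref{Sbound}.

Each $v\in Z$ is critical for some component $K_v$ with $\nu(K_v)\ge\theta$. By~\eqref{critical}, $v$ is then the unique heaviest element of $\{u:x_u>\frac13\}$ under $w_{K_v}$. So the components $K_v$ are distinct. As $\theta>\frac12$, they have distinct colors, and there are at most $c-|Z|$ other giants.

Write $D_K$ for $D_{w_K}$. By the choice of $O_v$, Lemma~\ref{one}(b) applies to every giant $K$, so $\E D_K\le\frac1{15}$. We claim that if $K_v$ is giant, then $\E D_{K_v}\le\frac25\kappa_v$. If $z_v=1$, this is Lemma~\ref{one}(a). If $z_v<1$, then $v$ is not strongly critical for $K_v$. Keep $x$ and all other probabilities fixed, and regard $\E D_{K_v}$ as an affine function of $z_v$. Its value at $0$ is at most $\frac1{15}$ by Lemma~\ref{one}(b), and its value at $1$ is at most $\frac25(\frac12-x_v)$ by Lemma~\ref{one}(a). The claim follows. Using~\eqref{account}, we obtain
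\[\sum_{K\text{ giant}}\E D_K\le\frac25\left(\frac{c-|Z|}6+\sum_{v\in Z}\kappa_v\right)\le\frac25\left(S-r+\frac32\right).\]

For each giant $K$, choose a multiset which attains $D_K$. Let $e$ be the entrywise minimum of these multisets and $\xi$. Then $L_{w_K}(e)\le w_K\cdot x<1$ for every giant $K$. Also, $\E|e|\ge S-\frac25(S-r+\frac32)$, which is~\eqref{ebound}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{main subsection}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r_0$ be a sufficiently large absolute constant, and let $\gamma=\min\{\frac1{5000},\frac1{r_0}\}$. If $r<r_0$, then $2^{\gamma r}<2$, so the two cases below cover all $r$ and $c$ in the theorem. By Lemma~\ref{reduction}, it suffices to derive a contradiction from a loose template of size $\sigma=r+\frac{c-3}2$.

\medskip
\noindent\textbf{Case 1: $c\le r+1$.}

Here $c\le2^{r-1}$ and $\frac\sigma2\le\frac{3r-2}4$. The last quantity is less than $r-1$, and it is less than $\frac{4r-4}5$ when $r\ge7$. By Lemma~\ref{admissible}, we can choose an admissible $\theta$ such that $\theta\sigma<r-1$, and such that $\theta\sigma<\frac{4r-4}5$ if $r\ge7$. Apply Lemma~\ref{all} with $\nu=x/\sigma$. To contradict (T1), we need an $r$-multiset $e'$ with $x(\supp e')>\theta\sigma$ and $L_{w_K}(e')<1$ for every giant $K$.

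If $|P|\le9$, then Lemma~\ref{few} provides $e'$. Otherwise $c\ge10$, so $r\ge9$. By~\eqref{Sbound} and~\eqref{ebound}, we have $\E|e|>r-1$, so some outcome has $|e|\ge r$. If $|\lfloor x\rfloor|\ge r$, any $r$-multiset $e'\le\lfloor x\rfloor$ will do. If not, choose an $r$-multiset $e'=\lfloor x\rfloor+1_R\le e$, and let $d=\sum_{v\in R}(1-\{x_v\})$.

Every $v\in R$ has $\{x_v\}>\frac13$, so $d\le\frac23|R|$. The fractional parts of $x$ sum to $|R|+\frac{c-3}2$, and $|\supp x|\le c$, so also $d\le\frac{c+3}2-|R|$. Together, these bounds give $d\le\frac{c+3}5$. Hence
\[x(\supp e')\ge r-d\ge\frac{4r-4}5>\theta\sigma,\]
as required.

\medskip
\noindent\textbf{Case 2: $r\ge r_0$ and $c\le2^{r/5000}$.}

By Lemma~\ref{admissible}, $\theta=0.51$ is admissible. Apply Lemma~\ref{all} with
\[\nu=\frac{p+x/\sigma}{S+1}.\]

First suppose that $S<r-\frac12$. Then $|P|\le5$ by~\eqref{Sbound}. Let $e'$ be given by Lemma~\ref{few}. Since $p_v\ge x_v-\frac13$ on $P$, we have $p(\supp e')\ge r-3>\theta(S+1)$. So every component $K$ containing $\supp e'$ is giant, and has $L_{w_K}(e')\le w_K\cdot x<1$. This contradicts (T1).

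Now suppose that $S\ge r-\frac12$. Every component which is not giant has $p(K)\le0.51(S+1)\le0.52S$. For each color, start with these components and repeatedly merge two sets which both have $p$-mass at most $0.26S$. We end with at most four sets per color, each of $p$-mass at most $0.52S$. For each such set $U$, the variable $\xi(U)$ is a constant plus a sum of independent indicators, and its variance is at most $S$. By Bernstein's inequality, $\Prob(\xi(U)>0.55S)\le\exp(-S/2500)$.

Let $\mathcal A$ be the event that $\xi(K)>0.55S$ for some non-giant component $K$. Since $\E|\xi|^2\le(S+1)^2$, the Cauchy-Schwarz inequality gives
\[\E\left(|e|1_{\mathcal A}\right)\le(S+1)\sqrt{4c\exp(-S/2500)}<\frac1{20},\]
as $r_0$ is large. By~\eqref{ebound}, some outcome outside $\mathcal A$ has $|e|>\frac{3S+2r-3}5-\frac1{20}$. This bound exceeds both $r-1$ and $0.6S$. Thus $|e|\ge r$, and every non-giant component contains at most $\frac{11}{12}$ of the elements of $e$.

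Choose $r$ of the $|e|$ elements of $e$ uniformly at random, without replacement. The probability that they lie in a common non-giant component is at most $c\left(\frac{11}{12}\right)^{r-1}<1$. So there is an $r$-multiset $e'\le e$ such that every component containing $\supp e'$ is giant. Each giant $K$ has $L_{w_K}(e')\le L_{w_K}(e)<1$, which contradicts (T1).
\end{proof}

\subsection{Many colors}\label{many subsection}

When $c$ is exponentially large, we can afford a small multiplicative loss, and independent sampling can replace the rounding lemmas.

\allthm*

\begin{proof}
Consider a loose template of size $\sigma$, and let $\mu=x^0/\sigma$, so that $w_K\cdot\mu<1/\sigma$ for all $K$. Let $e$ consist of $r$ independent samples from a probability vector $\nu$. Say that $K$ \textit{covers} $e$ if $\supp e\subseteq K$ and $L_{w_K}(e)\ge1$. Since $L_w(e)\le w\cdot e$, Markov's inequality gives
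\begin{equation}\label{cover}
\Prob(K\text{ covers }e)\le r(w_K\cdot\nu)\,\nu(K)^{r-1}.
\end{equation}
Taking $\nu=\mu$ and summing over $K$, we see from (T1) that $\sigma<rc$. As $rc\le2r(r+\frac{c-3}2)$, Lemma~\ref{reduction} proves the theorem for bounded $r$, with a suitable $C$. By Theorem~\ref{main}, we may therefore assume that $r$ is large and $c>2^{\gamma r}$.

Let $\eta=2^{-\gamma r/5}\le\frac12$. Since $(1-\eta)^{-2}\le1+6\eta$, it suffices to rule out $\sigma=\frac c{2(1-\eta)^2}$. Fix a continuous $\psi:[0,1]\to[0,1]$ which is $0$ on $[0,\frac12]$ and $1$ on $[\frac23,1]$. For a probability vector $\nu$, let
\[W_\nu=\sum_K\psi(\nu(K))\,w_K.\]
Each color contributes at most one term, so $W_\nu\cdot\mu\le c/\sigma=2(1-\eta)^2$. The numbers $\mu_v\left(2(1-\eta)-W_\nu(v)\right)^+$ therefore sum to at least $2\eta(1-\eta)$. Normalizing them defines a continuous map from the simplex of probability vectors to itself. By Brouwer's theorem, it has a fixed point $\nu$. This satisfies $\nu\le\mu/\eta$, and $W_\nu<2(1-\eta)$ on $\supp\nu$. In particular, $w_K\cdot\nu\le\frac2{\eta c}$ for every $K$.

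Sample $e$ from this $\nu$. By~\eqref{cover}, the probability that some $K$ with $\nu(K)<\frac23$ covers $e$ is at most $2r(2/3)^{r-2}/\eta$. At most $c$ components have $\nu(K)\ge\frac23$, and each has $w_K<2(1-\eta)$ on $\supp\nu$. If such a component covers $e$, then two of the samples have weight greater than $\eta/r$. By Markov's inequality, this has probability at most $\binom r2\left(\frac{2r}{\eta^2c}\right)^2$. In total, $e$ is covered with probability at most
\[\frac{2r(2/3)^{r-2}}\eta+\frac{2r^4}{\eta^4c}<1,\]
contradicting (T1).
\end{proof}

To improve on Construction~\ref{standard}, we let each color use two components. We need the following digraphs, whose construction rests on a theorem of Haight in additive number theory.

\begin{thm}[Anbalagan-Huang-Lovett-Norin-Vetta-Wu~\cite{AHL}]\label{digraph}
For all positive integers $g$ and $k$, there is a finite digraph with no directed cycle of length at most $g$, in which every set of at most $k$ vertices has a common in-neighbor.
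\end{thm}

\failthm*

\begin{proof}
Let $D$ be given by Theorem~\ref{digraph} with $g=r$ and $k=r-1$, and let $m_r=|V(D)|$. Put $s=\lceil\ell/2\rceil-1$ and $b=\lfloor c/m_r\rfloor$. Take disjoint sets $A_{a,j}$ and $Z_j$ of size $s$, for $a\in V(D)$ and $1\le j\le b$. Let $A_a=\bigcup_jA_{a,j}$ and $Z=\bigcup_jZ_j$. Let $N_a$ be the union of $Z$ and the sets $A_{a'}$ over all out-neighbors $a'$ of $a$. An edge $e$ may receive the color $(a,j)$ if either
\begin{enumerate}[(1)]
\item $e$ meets $A_{a,j}$ and is disjoint from $N_a$, or
\item $e$ meets $Z_j$ and is contained in $N_a$.
\end{enumerate}

Every edge can be colored. Indeed, let $I=\{a:e\cap A_a\ne\emptyset\}$. If $e$ misses $Z$, then $1\le|I|\le r$, so $D[I]$ is acyclic. It has a sink $a$, and (1) holds for some $j$. If $e$ meets $Z$, then $|I|\le r-1$, so $I$ has a common in-neighbor $a$, and (2) holds for some $j$.

In a given color, edges satisfying (1) are disjoint from edges satisfying (2). A monochromatic $C_\ell^r$ is connected, so all its edges would be of the same kind. They would then all meet one set of size $s$, which is impossible.

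For each of the remaining $c-bm_r$ colors in turn, add $s$ new vertices and give that color to all new edges. The final coloring has $(c+b)s$ vertices and no monochromatic $C_\ell^r$. If $b\ge2r-2$, then $\frac{c+b}2>r+\frac{c-3}2$, which gives the last assertion.
\end{proof}

\section{Conclusion}\label{conclusion}

Theorems~\ref{main} and~\ref{fail} show that Construction~\ref{standard} is asymptotically optimal for exponentially many colors, but not for all numbers of colors. We have not determined where it first fails. For $r=3$, the first case not covered is $c=5$. For very large $c$, Theorems~\ref{allc} and~\ref{fail} place $R_c(C_\ell^r)$ between roughly $(1+1/m_r)c\ell/2$ and $(1+2^{-\Omega(r)})c\ell/2$, and the exact constant remains unknown.

All of our upper bounds are asymptotic in $\ell$. It is natural to ask whether Construction~\ref{standard} is exactly optimal for large $\ell$ in the range of Theorem~\ref{main}. One could also prescribe a different cycle length in each color.

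Finally, the proof of Lemma~\ref{fixed} does not use the form of $L$ or $B$. It therefore applies to Berge cycles with up to $2^{r-1}$ colors, where the missing ingredient for $c>r$ is a sharp rounding lemma.

\begin{thebibliography}{99}

\bibitem{AFL} N.~Alon, P.~Frankl, and L.~Lov\'asz. The chromatic number of Kneser hypergraphs. \textit{Trans. Amer. Math. Soc.} 298 (1986), 359--370.

\bibitem{AHL} Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta, and H.~Wu. Large supports are required for well-supported Nash equilibria. In \textit{APPROX/RANDOM 2015}, LIPIcs 40, 78--84.

\bibitem{Chung} F.~R.~K. Chung. Regularity lemmas for hypergraphs and quasi-randomness. \textit{Random Structures Algorithms} 2 (1991), 241--252.

\bibitem{DR} A.~Dudek and A.~Ruci\'nski. Monochromatic loose paths in multicolored $k$-uniform cliques. \textit{Discrete Math. Theor. Comput. Sci.} 21 (2019).

\bibitem{GLSS} A.~Gy\'arf\'as, J.~Lehel, G.~N. S\'ark\"ozy, and R.~H. Schelp. Monochromatic Hamiltonian Berge-cycles in colored complete uniform hypergraphs. \textit{J. Combin. Theory Ser. B} 98 (2008), 342--358.

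\bibitem{GS} A.~Gy\'arf\'as and G.~N. S\'ark\"ozy.ly The 3-colour Ramsey number of a 3-uniform Berge cycle. \textit{Combin. Probab. Comput.} 20 (2011), 53--71.

\bibitem{GSS} A.~Gy\'arf\'as, G.~N. S\'ark\"ozy, and E.~Szemer\'edi. The Ramsey number of diamond-matchings and loose cycles in hypergraphs. \textit{Electron. J. Combin.} 15 (2008), R126.

\bibitem{HM} A.~Halfpap and V.~Magnan. Positive co-degree thresholds for spanning structures. arXiv preprint, 2024.

\bibitem{HLP} P.~E. Haxell, T.~\L uczak, Y.~Peng, V.~R\"odl, A.~Ruci\'nski, M.~Simonovits, and J.~Skokan. The Ramsey number for hypergraph cycles I. \textit{J. Combin. Theory Ser. A} 113 (2006), 67--83.

\bibitem{Kakutani} S.~Kakutani. A generalization of Brouwer's fixed point theorem. \textit{Duke Math. J.} 8 (1941), 457--459.

\bibitem{KM} P.~Keevash and P.~Michaeli. A very robust Ramsey theorem for hypergraph matchings. arXiv:2611.25893.

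\bibitem{LTWY} H.~Liu, M.~Turevskii, L.~Wang, and Z.~Yan. Structural reductions for monochromatic matchings and Ramsey tilings. arXiv:2606.24863.

\bibitem{Luczak} T.~\L uczak. $R(C_n,C_n,C_n)\le(4+o(1))n$. \textit{J. Combin. Theory Ser. B} 75 (1999), 174--187.

\bibitem{Omidi} G.~R. Omidi. A proof for a conjecture of Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp on Berge-cycles. arXiv:1404.3385.

\bibitem{OS} G.~R. Omidi and M.~Shahsiah. Ramsey numbers of 3-uniform loose paths and loose cycles. \textit{J. Combin. Theory Ser. A} 121 (2014), 64--73.

\end{thebibliography}

\end{document}
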